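\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\med}{\mathrm{med}}
\newcommand{\base}{\mathrm{base}}
\newcommand{\sav}{\mathrm{sav}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\one}{\mathbf{1}}

\title{Multi-Index Assignment with Triangle Inequalities:\\
Repeated Matching Is Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $k$ sets of $n$ points in a metric space must be partitioned into $n$ clusters, each containing one point of every set. A cluster costs the sum of its pairwise distances, and the total cost is to be minimized. Algorithms that solve matching problems repeatedly achieve the ratio $\frac43$ for $k=3$ (Crama and Spieksma, 1992) and $2-\frac2k$ in general (Bandelt, Crama and Spieksma, 1994). We prove that these ratios cannot be improved: for every fixed $k\ge3$ and $\varepsilon>0$, there is no $(2-\frac2k-\varepsilon)$-approximation algorithm unless $\mathrm{NP}\subseteq\mathrm{BPP}$. The same threshold holds when a cluster costs the sum of the distances to its best center.
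\end{abstract}

\section{Introduction}

In the \emph{metric $k$-index assignment problem} ($k$AP), we are given disjoint sets $X_1,\dots,X_k$ of $n$ points each, and a symmetric, nonnegative distance $d$ on their union that satisfies the triangle inequality. The points of $X_i$ have \emph{color}~$i$. A \emph{cluster} is a tuple $C=(p_1,\dots,p_k)$ with $p_i\in X_i$, and
\[
\cost(C)=\sum_{i<j}d(p_i,p_j).
\]
A solution partitions all points into $n$ clusters, and we seek one of minimum total cost. For $k=3$ this is the axial three-dimensional assignment problem in which a triple costs its perimeter.

The standard algorithm, which we call algorithm $A$, works by repeated matching. It selects a color $h$ as a hub and starts a cluster at each point of $X_h$. It then adds the other colors one by one, each by a minimum-cost perfect matching with $X_h$. All $k$ hubs are tried, and the cheapest result is returned. The worst-case ratio of $A$ is $2-\frac2k$~\cite{CS,BCS}. To our knowledge, no better ratio has been obtained for any $k\ge3$, and the known hardness results exclude only ratios close to~$1$.

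In this paper we close this gap for every $k\ge 3$: unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time algorithm has a better ratio than $A$. In particular, the approximation threshold of 3AP is $\frac43$.

The proof bears some resemblance to the way in which Ficker, Erlebach, Mihal\'ak and Spieksma~\cite{FEMS} analyze repeated matching for partitioning vectors into quadruples. They write the cost of a solution as a base cost minus savings. They superimpose two groupings of the input to get an auxiliary graph, and they use its cycles to show that large savings are available. Finally, they give every cluster a share of the resulting bound and check the clusters one at a time. We show that, in our setting, cycles are also \emph{necessary} for savings. On our instances the base cost is the value guaranteed by repeated matching, and clusters that together span a forest save almost nothing. We then construct instances in which many cycles can be closed only if a hard labeling problem has a good solution.

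Section~\ref{sec:prelim} introduces notation and states the results. Section~\ref{sec:upper} bounds the ratio of $A$ and the savings in a forest. Section~\ref{sec:bad} constructs and analyzes the hard instances, and Section~\ref{sec:conclusion} lists what remains open.

\subsection{Terminology and related literature}

An \emph{$\alpha$-approximation algorithm} runs in polynomial time and returns, on every instance $I$, a solution of cost at most $\alpha\cdot\OPT(I)$. We write $[r]=\{1,\dots,r\}$. Distinct points may be at distance zero.

Crama and Spieksma~\cite{CS} introduced 3AP. They proved it NP-hard and gave a $\frac43$-approximation algorithm that first forms pairs and then assigns the third set to the pairs. Bandelt, Crama and Spieksma~\cite{BCS} obtained the ratio $2-\frac2k$ for general $k$ and also studied other cluster costs. Spieksma and Woeginger~\cite{SW} showed that 3AP remains NP-hard in the plane; see~\cite{survey} for a survey. Reductions from the gap version of bounded three-dimensional matching~\cite{Kann,Petrank} rule out an approximation scheme, but give only a small constant.

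Repeated matching has also been analyzed for clusters of vectors~\cite{DCS,FEMS}. Those problems have different costs, and our theorems make no claim about them. For maximizing the weight of disjoint triples there has been recent algorithmic progress~\cite{WYY}. It does not carry over to 3AP, where every point has to be covered.

Our reduction starts from the 2-to-1 Games Theorem, and several of its ingredients have precedents. Splitting a 2-to-1 constraint into one-to-one constraints is standard; see Bhangale and Khot~\cite{BK}. Lee and Manurangsi~\cite{LM} sparsify constraint systems at random so that, in the negative case, hardly more constraints can be satisfied than a forest has edges. Lemma~\ref{lem:cycles} is a statement of this kind for lists of labels, and we prove it from scratch. Random instances without short cycles appear in hardness proofs for network design, for example in Andrews~\cite{Andrews}.

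\section{Preliminaries}
\label{sec:prelim}

\subsection{About problem $k$AP: a variant, and the source of hardness}

In the variant $k$AP(median), the points lie in a given finite metric space $(\Omega,d)$, and a cluster costs $\med(C)=\min_{c\in\Omega}\sum_i d(c,p_i)$. Taking $c=p_1$ gives the first inequality below, and the triangle inequality gives the second:
\begin{equation}
\label{eq:med}
\med(C)\le\cost(C)\le(k-1)\,\med(C).
\end{equation}

A \emph{2-to-1 game} consists of a bipartite multigraph $(U,V,E)$ without isolated vertices and, for every edge $e$, a map $\pi_e\colon[2R]\to[R]$ under which every element of $[R]$ has exactly two preimages. The ends of $e$ are $u(e)\in U$ and $v(e)\in V$. A \emph{labeling} $\lambda$ maps $U$ to $[2R]$ and $V$ to $[R]$. It \emph{satisfies} $e$ if $\pi_e(\lambda(u(e)))=\lambda(v(e))$. The \emph{value} of the game is the largest fraction of edges satisfied by one labeling. The following theorem is the only external result that we need.

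\begin{theorem}[\cite{KMS17,DKKMS,BKS,KMS23}]
\label{thm:games}
For every $\eta>0$ there is an integer $R$ such that it is NP-hard to distinguish 2-to-1 games with label sets $[2R]$ and $[R]$ that have value at least $1-\eta$ from those that have value at most $\eta$.
\end{theorem}

\subsection{About savings: notation and properties}
\label{sec:savings}

Fix an integer $L\ge k$. Let $Z$ be the set of nonnegative integer vectors with $k$ components that sum to $L$, and let $Y$ be the set of those that sum to $L-1$. We write $\one_i$ for the $i$-th unit vector. Counting gives
\begin{equation}
\label{eq:count}
|Z|=\frac{L+k-1}{L}\,|Y|\le2|Y|,\qquad |\{z\in Z:z_i=0\}|=\frac{k-1}{L}\,|Y|.
\end{equation}

\begin{definition}
A \emph{complex} consists of a finite set of vertices, each with a \emph{position} $z(p)\in Z$, and a multiset of \emph{cells}. A cell is a tuple $(p_1,\dots,p_k)$ of vertices, its \emph{corners}, such that $z(p_i)=y+\one_i$ for some $y\in Y$ and all $i$.

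Paths, cycles and components refer to the bipartite vertex--cell incidence graph. The \emph{length} of a path or cycle is the number of cells on it, and $\dist$ is the resulting distance between vertices. A complex without cycles is a \emph{forest}.
\end{definition}

For anything that has a position, put $w_i(p)=z_i(p)-L/k$. Thus $\sum_iw_i(p)=0$ and $|w_i(p)|\le L$. In our instances all points have positions, and for a cluster $C=(p_1,\dots,p_k)$ we define
\[
\base(C)=(k-1)\sum_{i}w_i(p_i),\qquad \sav(C)=\base(C)-\cost(C).
\]
The sum of $\base(C)$ over a solution does not depend on the solution, so minimizing cost means maximizing savings.

Two examples will matter. A cluster whose points coincide has base cost $0$ and cost $0$. A cluster whose point of color $i$ sits at the $i$-th corner of a cell, for every $i$, has base cost $(k-1)^2$. If the corners are at mutual distance $1$, then its cost is $\binom k2$. The quotient of these two numbers is $2-\frac2k$.

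\subsection{Our results}

\begin{theorem}
\label{thm:main}
Let $k\ge3$ and $\varepsilon>0$ be fixed. Algorithm $A$ is a $(2-\frac2k)$-approximation algorithm for $k$AP. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, there is no $(2-\frac2k-\varepsilon)$-approximation algorithm for $k$AP, even when all distances are integers bounded by a constant depending on $k$ and $\varepsilon$.
\end{theorem}

\begin{theorem}
\label{thm:median}
Let $k\ge3$ and $\varepsilon>0$ be fixed. Problem $k$AP(median) has a $(2-\frac2k)$-approximation algorithm. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, it has no $(2-\frac2k-\varepsilon)$-approximation algorithm.
\end{theorem}

The lower bounds are the new part of both theorems. Table~\ref{tab:results} gives an overview.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l||l|l|}
\hline
Problem & Lower bound (this paper) & Upper bound\\
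\hline
3AP & $\frac43-\varepsilon$ & $\frac43$ \cite{CS}\\
$k$AP & $2-\frac2k-\varepsilon$ & $2-\frac2k$ \cite{BCS}\\
$k$AP(median) & $2-\frac2k-\varepsilon$ & $2-\frac2k$ (Lemma~\ref{lem:hub})\\
\hline
\end{tabular}
\caption{Approximation thresholds. The lower bounds assume $\mathrm{NP}\not\subseteq\mathrm{BPP}$.}
\label{tab:results}
\end{table}

\section{Upper bound proofs}
\label{sec:upper}

\subsection{The ratio of algorithm $A$}

We recall the argument of~\cite{BCS} and note that it covers both costs.

\begin{lemma}
\label{lem:hub}
The best of the $k$ hub solutions costs at most $(2-\frac2k)\OPT$, both for $k$AP and for $k$AP(median).
\end{lemma}

\begin{proof}
Let $m_{ij}$ be the minimum cost of a perfect matching between $X_i$ and $X_j$. Every solution $\mathcal P$ induces such matchings, so $\sum_{i<j}m_{ij}\le\sum_{C\in\mathcal P}\cost(C)$. Hence some hub $h$ satisfies
\[
\sum_{j\ne h}m_{hj}\le\frac2k\sum_{C\in\mathcal P}\cost(C).
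\]
The solution with hub $h$ has median cost at most $\sum_{j\ne h}m_{hj}$. By the triangle inequality, its cost in $k$AP is at most $k-1$ times this sum. Take $\mathcal P$ to be optimal, and in the median case apply~\eqref{eq:med} to its clusters.
\end{proof}

\subsection{The savings in a forest}

The next lemma says that, in a forest, the savings of every cluster can be charged to its points. The charges are bounded, and the charges of the $k$ colors cancel at each vertex.

\begin{lemma}
\label{lem:forest}
For every forest $F$ there are numbers $h_i(p)$, one for each color $i$ and vertex $p$, with $\sum_ih_i(p)=0$ and $|h_i(p)|\le\frac{k-1}2$, such that any vertices $p_1,\dots,p_k$ in one component of $F$ satisfy
\[
\sum_{i<j}\dist_F(p_i,p_j)\ \ge\ \sum_i\bigl((k-1)w_i(p_i)+h_i(p_i)\bigr).
\]
\end{lemma}

\begin{proof}
For each vertex $p$ and all colors $i\ne j$ we define a real number $f_{ij}(p)$ and a number $\kappa_{ij}(p)\in\{-\frac12,\frac12\}$. They are antisymmetric, that is, $f_{ji}=-f_{ij}$ and $\kappa_{ji}=-\kappa_{ij}$, and they satisfy
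\begin{equation}
\label{eq:invariant}
\sum_{j\ne i}\bigl(f_{ij}(p)-\kappa_{ij}(p)\bigr)=(k-1)w_i(p)\qquad\text{for all }i.
\end{equation}

Root every component at a vertex. At the root, put $\kappa_{ij}=\frac12$ for $i<j$, and $f_{ij}=\frac{k-1}k(w_i-w_j)+\kappa_{ij}$. Then \eqref{eq:invariant} holds because $\sum_jw_j=0$.

Consider a cell whose corner nearest to the root is its $a$-th corner $p$. Let $q$ be its $b$-th corner, where $b\ne a$. The values at $q$ are obtained from those at $p$ by the following changes, with antisymmetry maintained.
\begin{itemize}
\item[(i)] For every $j\ne a$, decrease $f_{aj}$ by $1$.
\item[(ii)] For every $j\notin\{a,b\}$: if $\kappa_{bj}=-\frac12$, increase $f_{bj}$ by $1$; otherwise, change $\kappa_{bj}$ to $-\frac12$.
\end{itemize}
Since $F$ is a forest, every vertex receives values exactly once.

\paragraph*{Proving that \eqref{eq:invariant} is preserved.}
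In both cases of (ii), the difference $f_{bj}-\kappa_{bj}$ increases by $1$. So the left-hand side of \eqref{eq:invariant} changes by $-(k-1)$ for color $a$, by $1+(k-2)$ for color $b$, and by $1-1=0$ for every other color. The right-hand side changes in the same way, since $z(q)=z(p)-\one_a+\one_b$.

\paragraph*{Proving that $f_{ij}$ varies by at most 1 within a cell.}
If $i=a$, then $f_{ij}$ equals $f_{ij}(p)-1$ at all corners other than $p$. The case $j=a$ is symmetric. If $a\notin\{i,j\}$, assume by antisymmetry that $\kappa_{ij}(p)=-\frac12$. Then $f_{ij}$ equals $f_{ij}(p)+1$ at the $i$-th corner and $f_{ij}(p)$ at all other corners.

\medskip
It follows that $f_{ij}(p)-f_{ij}(q)\le\dist_F(p,q)$ for all $p,q$ in one component. Put $h_i=\sum_{j\ne i}\kappa_{ij}$. These numbers sum to zero, and $|h_i|\le\frac{k-1}2$. Finally,
\[
\sum_{i<j}\dist_F(p_i,p_j)\ge\sum_{i<j}\bigl(f_{ij}(p_i)-f_{ij}(p_j)\bigr)=\sum_i\sum_{j\ne i}f_{ij}(p_i),
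\]
and \eqref{eq:invariant} completes the proof.
\end{proof}

\section{Bad instances}
\label{sec:bad}

Section~\ref{sec:construction} transforms a 2-to-1 game into a random instance of $k$AP with total base cost $(k-1)^2N$. Section~\ref{sec:yes} shows that the optimum is at most about $\binom k2N$ if the game has high value. Sections~\ref{sec:cycles} and~\ref{sec:no} show that almost nothing can be saved if the game has low value.

\subsection{The construction}
\label{sec:construction}

Fix an integer $\ell\ge k$, which controls the accuracy. We choose the following constants, in the order listed:
\begin{gather*}
L=\ell^2,\qquad D=k^2L,\qquad T=\ell L,\qquad \beta=\frac1{\ell D},\qquad H=\Bigl(\frac k\beta\Bigr)^2,\\
\Delta=\frac{k4^kH}\beta,\qquad \Gamma=k^2\Delta,\qquad \Lambda=\Gamma^{T(D+1)+2\ell},\qquad \delta=\frac1{2^k\Lambda\ell}.
\end{gather*}
Next, choose $\eta>0$ so small that
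\begin{equation}
\label{eq:eta}
k\eta\le\beta\qquad\text{and}\qquad 2^{\Lambda^k+2}\,(k^2\Lambda^2\eta)^\delta\le\tfrac12 .
\end{equation}
Let $R$ be given by Theorem~\ref{thm:games}, and put $g=k^2D+2R\Lambda$. Note that $\Lambda$ and $\delta$ do not depend on $\eta$, $R$ or $g$.

Now let a game be given. Put
\[
M=\beta^{-1}g^2\bigl(k^22^kH|Y||E|\bigr)^g,\qquad m=|E|M,\qquad N=Hm|Y|,\qquad S=2^kN.
\]
These numbers are polynomial in $|E|$. For every edge $e$, fix two injections $\iota_{e,0},\iota_{e,1}\colon[R]\to[2R]$ with $\pi_e^{-1}(\rho)=\{\iota_{e,0}(\rho),\iota_{e,1}(\rho)\}$ for all $\rho$.

\paragraph*{The lower complex.}
Its vertex set is $B=Z\times E\times[M]$, and its vertices are called \emph{nodes}. The node $x=(z,e,c)$ has position $z$ and \emph{variable} $u(x)=u(e)$. There are $m$ nodes at each position, and $|B|\le S$ by~\eqref{eq:count}.

The cells of the lower complex are called \emph{slots}. For each $y\in Y$ we draw $2^kHm$ slots, so that $S$ slots are drawn in all. They are drawn independently, each as follows.
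\begin{enumerate}
\item Choose $v\in V$ with probability proportional to its degree. Choose edges $e_1,\dots,e_k$ at $v$ uniformly and independently.
\item For each $i$, choose the corner $x_i$ uniformly among the nodes with position $y+\one_i$ and variable $u(e_i)$.
\item Choose uniform bits $b_1,\dots,b_k$.
\end{enumerate}
Each $e_i$ is uniform on $E$, and so each $x_i$ is uniform among the $m$ nodes at its position.

We then delete all slots that lie on a cycle of length less than $g$, and all slots that share their $i$-th corner with at least $\Delta$ other slots, for some $i$. The remaining slots form the lower complex. It has no cycle of length less than $g$, and every node has at most $k(k-1)\Delta<\Gamma$ neighbors.

\paragraph*{The upper complex.}
Its vertices are the \emph{sites} $(x,\sigma)\in B\times[2R]$. The site $(x,\sigma)$ lies \emph{over} $x$, has \emph{label} $\sigma$, and has the position of $x$. Over a drawn slot lie the $R$ cells
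\[
\bigl((x_1,\iota_{e_1,b_1}(\rho)),\ \dots,\ (x_k,\iota_{e_k,b_k}(\rho))\bigr),\qquad\rho\in[R].
\]
The upper complex consists of the cells over the remaining slots. The cells over one slot are pairwise disjoint, so a cell is determined by its slot and any one corner. In particular, every site also has fewer than $\Gamma$ neighbors. In either complex, at most $\Gamma^r$ vertices are within distance $r$ of a given vertex.

\paragraph*{The distances.}
A \emph{location} is a site or a \emph{terminal} $(x,*)$, where $x\in B$. The terminal lies over $x$ and has the position of $x$. Join any two corners of a cell of the upper complex by an edge of length $1$. Join any two locations over the same node by an edge of length $\ell$. Let $d$ be the minimum of $D$ and the shortest-path distance in this graph. Then $d$ is a metric, and it has two properties that we will use.
\begin{itemize}
\item[(D1)] If $d(p,q)<D$, then the nodes below $p$ and $q$ are at distance at most $d(p,q)$ in the lower complex.
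\item[(D2)] If $0<d(p,q)<\ell$, then $p$ and $q$ are sites at distance $d(p,q)$ in the upper complex.
\end{itemize}

\paragraph*{The points.}
At every site we place $H$ points of each color. For every node $x$ and every $i$ with $z_i(x)=0$, we place $H$ \emph{groups of type $i$} at the terminal $(x,*)$. Such a group has one point of each color other than $i$. By~\eqref{eq:count}, the number of groups of each type is
\[
\tau=\frac{(k-1)N}L .
\]
Hence all colors have the same number of points. A point takes its position and its distances from its location, and we use the same symbol for both. This defines the instance $I$.

\begin{obs}
\label{obs:base}
Every solution $\mathcal P$ of $I$ satisfies $\sum_{C\in\mathcal P}\base(C)=(k-1)^2N$.
\end{obs}

\begin{proof}
The points at a site contribute $(k-1)H\sum_iw_i=0$. A group of type $i$ contributes $(k-1)\sum_{j\ne i}w_j=-(k-1)w_i=(k-1)L/k$. There are $k\tau$ groups.
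\end{proof}

\begin{obs}
\label{obs:deleted}
The expected number of deleted slots is at most $2\beta N$.
\end{obs}

\begin{proof}
For a given slot and a given $i$, the expected number of other slots with the same $i$-th corner is at most $2^kH$. By Markov's inequality, the second deletion rule therefore removes at most $S\cdot k2^kH/\Delta=\beta N$ slots in expectation.

A cycle of length $r$ is specified by $r$ distinct slots and, for each slot, two distinct corner indices through which the cycle enters and leaves. There are at most $(k^2S)^r$ specifications. Condition on all choices except the $r$ entry corners. These corners are then independent, and each is uniform on at least $M$ nodes. So a specification yields a cycle with probability at most $M^{-r}$. As $S/M=2^kH|Y||E|$, the first rule removes at most $g^2(k^2S/M)^g=\beta M\le\beta N$ slots in expectation.
\end{proof}

\subsection{Games of high value}
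\label{sec:yes}

\begin{lemma}
\label{lem:yes}
If the game has value at least $1-\eta$, then with probability at least $\frac23$,
\[
\OPT(I)\le\Bigl(\binom k2+\frac{2k^3}\ell\Bigr)N .
\]
\end{lemma}

\begin{proof}
Fix a labeling $\lambda$ that satisfies at least a $1-\eta$ fraction of the edges. Call the sites $(x,\lambda(u(x)))$ \emph{planted}. Call a drawn slot \emph{right} if one of the cells over it has only planted corners.

Given $e_i$, exactly one value of $b_i$ puts $\lambda(u(e_i))$ into the image of $\iota_{e_i,b_i}$. Thus, conditioned on its edges and corners, a slot is right with probability at most $2^{-k}$. Equality holds if $\lambda$ satisfies all of $e_1,\dots,e_k$. The expected number of right slots is therefore at least $(1-k\eta)N\ge(1-\beta)N$.

There are $kN/H$ pairs $(x,i)$ with $z_i(x)\ge1$. For each of them, the number of right slots with $i$-th corner $x$ is binomial with mean at most $H$. Its expected excess over $H$ is at most its standard deviation, which is at most $\sqrt H$. Discard right slots until no such number exceeds $H$. In expectation this discards at most $kN/\sqrt H=\beta N$ slots. Discard the deleted slots as well, and let $N'$ right slots remain.

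We always have $N'\le N$. By Observation~\ref{obs:deleted}, the expectation of $N-N'$ is at most $4\beta N$. So $N-N'\le12\beta N$ with probability at least $\frac23$. In that event we form four kinds of clusters.
\begin{enumerate}
\item The points at each site that is not planted form $H$ clusters of cost $0$.
\item If $z_i(x)=0$, each point of color $i$ at the planted site over $x$ joins a group of type $i$ at $(x,*)$. This gives $k\tau$ clusters of cost $(k-1)\ell$.
\item Exactly $N$ points of each color are still unused. For each remaining right slot, take its planted cell and, for every $i$, an unused point of color $i$ at the $i$-th corner. This gives $N'$ clusters of cost $\binom k2$.
\item The last $N-N'$ points of each color are clustered arbitrarily, at cost at most $\binom k2D$ per cluster.
\end{enumerate}
The clusters of the second and fourth kinds cost at most
\[
\frac{k(k-1)^2N}{\ell}+\frac{6k(k-1)N}{\ell}\le\frac{2k^3N}\ell
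\]
in total, which proves the lemma.
\end{proof}

\subsection{Games of low value: few cycles can be closed}
\label{sec:cycles}

A \emph{list assignment} gives every node $x$ a set $\mathcal L(x)$ of at most $\Lambda$ labels. A slot \emph{hits} $\mathcal L$ if some cell over it has two corners $(x,\sigma)$ with $\sigma\in\mathcal L(x)$.

\begin{lemma}
\label{lem:hit}
If the game has value at most $\eta$, then a slot drawn for any $y\in Y$ hits a fixed list assignment with probability at most $k^2\Lambda^2\eta$.
\end{lemma}

\begin{proof}
If the slot hits $\mathcal L$ in corners $i$ and $j$, then $\pi_{e_i}(\mathcal L(x_i))$ and $\pi_{e_j}(\mathcal L(x_j))$ intersect. Fix $i\ne j$, and let $\theta$ be the probability that these two sets intersect.

Define a random labeling by making the following choices independently. For $u\in U$, choose a uniform node with position $y+\one_i$ and variable $u$, and give $u$ a uniform label from its list. For $v\in V$, choose a uniform edge $e$ at $v$, a uniform node with position $y+\one_j$ and variable $u(e)$, and a uniform label $\sigma$ from its list; give $v$ the label $\pi_e(\sigma)$. If a list is empty, use any label.

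A uniform edge of the game, together with the nodes and the edge chosen for its two ends, is distributed as $(e_i,x_i,e_j,x_j)$. It is therefore satisfied with probability at least $\theta/\Lambda^2$. Hence $\theta\le\Lambda^2\eta$. Summing over the pairs $i,j$ gives the claim.
\end{proof}

Call a set $F$ of cells of the upper complex \emph{thin} if its corners include at most $\Lambda$ sites over each node.

\begin{lemma}
\label{lem:cycles}
If the game has value at most $\eta$, then the following holds with probability at least $1-2^{-S}$. For every thin set $F$ there is a set $Q$ of at most $\delta S$ slots such that the cells of $F$ that do not lie over $Q$ form a forest.
\end{lemma}

\begin{proof}
Number the slots $1,\dots,S$ in the order in which they are drawn, including those that are later deleted. For a thin set $F$, let $F_{<t}$ consist of its cells over the slots $1,\dots,t-1$. A component is \emph{large} if it has at least $g$ vertices. Call slot $t$ \emph{critical} if some cell of $F$ over $t$ has two corners that lie in large components of $F_{<t}$. Let $Q$ be the set of critical slots.

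\paragraph*{Proving that every cycle of $F$ has a cell over $Q$.}
Take a cycle in $F$, and let $t$ be the last slot over which it has a cell. Let $p$ and $q$ be the corners through which the cycle passes this cell. Follow the cycle from $p$, away from the cell, until it first reaches a corner through which it enters a cell over $t$. The cells over $t$ are disjoint, so this is a path in $F_{<t}$ of some length $r\ge1$.

Consecutive cells of the path lie over different slots, and consecutive sites lie over different nodes. Project the path to the lower complex and append slot $t$ at both ends. The result is a walk in the incidence graph that never immediately reverses a step and that visits $t$ twice. It therefore contains a cycle of length at most $r+1$, and so $r+1\ge g$. The path has $r+1$ distinct sites, so the component of $p$ in $F_{<t}$ is large. The same holds for $q$. Hence $t\in Q$.

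\paragraph*{Proving that $Q$ is small for every $F$.}
We describe $F$ by a short code and take a union bound over the codes. Over each node, number the sites used by $F$ with distinct indices from $[\Lambda]$. The code has three parts:
\begin{enumerate}
\item for every slot $t$, the set $P_t\subseteq[\Lambda]^k$ of the index tuples of the cells of $F$ over $t$;
\item a sequence of $\lfloor\Lambda|B|/g\rfloor$ labels, called \emph{hints};
\item the set $Q$.
\end{enumerate}

A decoder reads the drawn slots one at a time. From the corners of slot $t$ and the set $P_t$, it adds cells to a complex on the vertex set $B\times[\Lambda]$. After each slot, it processes the large components of this complex in a fixed order. If a large component has no labeled vertex, the decoder gives its first vertex the next hint as a label. It then extends the labels to the whole component, using the fact that a cell is determined by its slot and one corner. If this extension fails, the decoder stops.

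Each hint is spent on at least $g$ vertices that had no label before, so the hints suffice. For a suitable sequence of hints, the decoder therefore knows the true labels of all sites in large components of $F_{<t}$ before it reads slot $t$.

Now fix an arbitrary code. Let $\mathcal L_t$ be the list assignment formed by the labels that the decoder has assigned before reading slot $t$. If the decoder has stopped, let all lists be empty. Then $\mathcal L_t$ depends only on the code and on the slots $1,\dots,t-1$. If the code describes a thin set, then every slot $t\in Q$ hits $\mathcal L_t$.

Apply Lemma~\ref{lem:hit} to the slots of $Q$ in turn, each time conditioning on the earlier slots. A fixed code with $|Q|>\delta S$ then describes a thin set with probability at most $(k^2\Lambda^2\eta)^{\delta S}$.

Since $g\ge2R\Lambda$ and $|B|\le S$, the number of codes is at most
\[
2^{\Lambda^kS}\cdot(2R)^{\Lambda|B|/g}\cdot2^S\le2^{(\Lambda^k+2)S}.
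\]
By~\eqref{eq:eta}, some thin set has $|Q|>\delta S$ with probability at most $2^{-S}$.
\end{proof}

\subsection{Games of low value: little can be saved}
\label{sec:no}

\begin{lemma}
\label{lem:no}
If the conclusion of Lemma~\ref{lem:cycles} holds, then
\[
\OPT(I)\ge\Bigl((k-1)^2-\frac{3k^4}\ell\Bigr)N .
\]
\end{lemma}

\begin{proof}
Let $\mathcal P$ be an optimal solution. We may assume that its cost is at most $k^2N$. We will give each cluster $C$ a share $\psi(C)$ of the total base cost, and show that the shares exceed the costs by at most $3k^4N/\ell$ in total.

Call a cluster \emph{trivial} if its points are all at one location, and \emph{far} if two of its points are at distance $D$. Distances are integers, so at most $k^2N$ clusters are nontrivial. We first bound the savings of a single cluster.

\begin{claim}
\label{cl:single}
Every cluster $C$ that is not far satisfies $\sav(C)\le\binom k2$.
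\end{claim}

\begin{proof}
Join each two of the nodes below the points of $C$ by a shortest path in the lower complex. By (D1), these paths use at most $\binom k2D<g$ slots, so they form a connected forest. In it, the distance between two of these nodes is at most the distance between the corresponding points. Lemma~\ref{lem:forest} gives $\cost(C)\ge\base(C)-k\cdot\frac{k-1}2$.
\end{proof}

\paragraph*{Restricting to the part of the solution near the terminals.}
We superimpose the two groupings of the points, by location and by cluster. Let $K$ be the graph on the locations in which two locations are adjacent if some cluster that is not far has points at both. A location holds at most $k(k-1)H$ points, so the degrees in $K$ are less than $k^3H\le\Gamma$.

Let $W_t$ be the set of locations within $t$ steps of a terminal in $K$. A cluster \emph{straddles} $W_t$ if it is not far and has points both inside and outside $W_t$. The locations of such a cluster are pairwise adjacent in $K$, so it straddles at most one of the sets $W_0,\dots,W_{T-1}$. We can therefore choose $t<T$ such that $W=W_t$ is straddled by at most $k^2N/T$ clusters.

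Every location of $W$ over a node $x$ is within $T$ steps of some terminal $(x',*)$. By (D1), the node $x'$ is within distance $TD$ of $x$. Hence $W$ has at most
\[
\Lambda_0=\Gamma^{TD}\cdot\Gamma^T
\]
locations over each node. Note that $\Lambda=\Gamma^{2\ell}\Lambda_0$.

\paragraph*{Finding a forest.}
Call a cluster \emph{short} if it is nontrivial, all its points lie in $W$, and its pairwise distances are less than $\ell$. By (D2), each two of its points are joined by a path in the upper complex whose length is their distance. Fix such paths, and call the set of their cells the \emph{hull} of the cluster. Let $F$ be the union of all hulls.

Every corner of a cell of $F$ is within distance $\ell$, in the upper complex, of a site in $W$. If the corner lies over $x$, then this site lies over one of the at most $\Gamma^\ell$ nodes within distance $\ell$ of $x$. So $F$ uses at most $\Gamma^\ell\cdot\Lambda_0\cdot\Gamma^\ell=\Lambda$ sites over $x$, and $F$ is thin.

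Similarly, if a hull has a cell over a given slot, then its cluster has a point at a site of $W$ over a node within distance $\ell$ of the first corner of that slot. At most $\Gamma^\ell\cdot\Lambda_0\cdot kH\le\Lambda$ clusters have such a point.

Let $Q$ be given by Lemma~\ref{lem:cycles}, and let $F'$ be the forest formed by the cells of $F$ that do not lie over $Q$. Call a short cluster \emph{good} if its hull is contained in $F'$. The number of short clusters that are not good is at most
\[
\Lambda\cdot\delta S=N/\ell .
\]

\paragraph*{Defining the shares.}
Apply Lemma~\ref{lem:forest} to $F'$ to obtain numbers $h_i(p)$, and put $h_i(p)=0$ at all locations that are not corners of cells of $F'$. Define
\[
\psi_i(p)=\begin{cases}(k-1)w_i(p)+h_i(p)&\text{if }p\in W,\\0&\text{otherwise,}\end{cases}
\qquad\qquad
\psi(C)=\sum_i\psi_i(p_i).
\]
At every location, $\sum_i\psi_i(p)=0$ and $|\psi_i(p)|\le kL$. The points at a site thus contribute $0$ to the sum of the shares, just as they do to the base cost. Every terminal lies in $W$ and has $h=0$. So Observation~\ref{obs:base} gives
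\begin{equation}
\label{eq:shares}
\sum_{C\in\mathcal P}\psi(C)=(k-1)^2N .
\end{equation}

\paragraph*{Comparing shares with costs.}
Every cluster falls under one of the following cases.
\begin{itemize}
\item $C$ is trivial, or has no point in $W$. Then $\psi(C)=0\le\cost(C)$.
\item $C$ is far. Then $\psi(C)\le k^2L=D\le\cost(C)$.
\item $C$ is good. Its points lie in one component of $F'$, and $\dist_{F'}(p_i,p_j)\le d(p_i,p_j)$ for all $i,j$. By Lemma~\ref{lem:forest}, $\psi(C)\le\cost(C)$.
\item $C$ straddles $W$. Then $\psi(C)\le k^2L$. These clusters have total share at most $k^2L\cdot k^2N/T=k^4N/\ell$.
\item $C$ lies in $W$ and is not trivial, far or good. By Claim~\ref{cl:single},
\[
\psi(C)-\cost(C)\le\sav(C)+\binom k2\le k^2 .
\]
Such a cluster either costs at least $\ell$, or is short and not good. So there are at most $k^2N/\ell+N/\ell$ of them, and their shares exceed their costs by at most $2k^4N/\ell$ in total.
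\end{itemize}
Summing over all clusters and using~\eqref{eq:shares} proves the lemma.
\end{proof}

\subsection{Proofs of the theorems}

The upper bounds are Lemma~\ref{lem:hub}, so only the lower bounds remain.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\ell$ so large that
\[
\frac{(k-1)^2-3k^4/\ell}{\binom k2+2k^3/\ell}>2-\frac2k-\varepsilon .
\]
Given a game, construct $I$ in randomized polynomial time. Its distances are integers between $0$ and $D$. Run a $(2-\frac2k-\varepsilon)$-approximation algorithm on $I$, and accept if the returned cost is less than $((k-1)^2-3k^4/\ell)N$.

By Lemma~\ref{lem:yes}, a game of value at least $1-\eta$ is accepted with probability at least $\frac23$. By Lemmas~\ref{lem:cycles} and~\ref{lem:no}, a game of value at most $\eta$ is accepted with probability at most $2^{-S}$. Theorem~\ref{thm:games} now gives $\mathrm{NP}\subseteq\mathrm{BPP}$.
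\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:median}]
In the graph that defines $d$, add a center for every cell of the upper complex, joined to the corners of the cell by edges of length $\frac12$. This changes no distance between locations. Let $\Omega$ consist of the points and the centers, with distances again capped at $D$.

In the proof of Lemma~\ref{lem:yes}, each cluster of the third kind now has median cost at most $k/2$. The other clusters cost no more than before, by~\eqref{eq:med}. So the bound of that lemma becomes $(k/2+2k^3/\ell)N$. Also by~\eqref{eq:med}, the bound of Lemma~\ref{lem:no} holds for the median cost after division by $k-1$. The quotient of the two bounds tends to $2-\frac2k$ as $\ell$ grows, and we conclude as in the previous proof.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

For metric $k$-index assignment with sum costs or median costs, repeated matching attains the best ratio possible in polynomial time, assuming $\mathrm{NP}\not\subseteq\mathrm{BPP}$. In our instances, improving on it requires clusters that close many cycles, and such clusters exist only when the underlying game has a labeling of non-negligible value.

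Several questions remain. The reduction is randomized, and we do not know how to obtain the same threshold from $\mathrm{P}\ne\mathrm{NP}$ alone. The construction uses a general metric without short cycles, so it says nothing about Euclidean instances. It also does not settle the second variant in~\cite{CS}, where a triple costs the sum of its two shortest sides. Finally, the base cost relies on the colors. It is open whether repeated matching is optimal when an uncolored metric space is to be partitioned into clusters of four points.

\begin{thebibliography}{99}

\bibitem{Andrews}
M.~Andrews. Hardness of buy-at-bulk network design. In \emph{Proc.\ FOCS}, 2004.

\bibitem{BCS}
H.-J. Bandelt, Y.~Crama and F.~C.~R. Spieksma. Approximation algorithms for multi-dimensional assignment problems with decomposable costs. \emph{Discrete Applied Mathematics} 49:25--50, 1994.

\bibitem{BKS}
B.~Barak, P.~K. Kothari and D.~Steurer. Small-set expansion in shortcode graph and the 2-to-2 conjecture. In \emph{Proc.\ ITCS}, 2019.

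\bibitem{BK}
A.~Bhangale and S.~Khot. UG-hardness to NP-hardness by losing half. In \emph{Proc.\ CCC}, 2019.

\bibitem{CS}
Y.~Crama and F.~C.~R. Spieksma. Approximation algorithms for three-dimensional assignment problems with triangle inequalities. \emph{European Journal of Operational Research} 60:273--279, 1992.

\bibitem{DKKMS}
I.~Dinur, S.~Khot, G.~Kindler, D.~Minzer and M.~Safra. Towards a proof of the 2-to-1 games conjecture? In \emph{Proc.\ STOC}, 2018.

\bibitem{DCS}
T.~Dokka, Y.~Crama and F.~C.~R. Spieksma. Multi-dimensional vector assignment problems. \emph{Discrete Optimization} 14:111--125, 2014.

\bibitem{FEMS}
A.~M.~C. Ficker, T.~Erlebach, M.~Mihal\'ak and F.~C.~R. Spieksma. Partitioning vectors into quadruples: worst-case analysis of a matching-based algorithm. arXiv:1807.01962, 2018.

\bibitem{Kann}
V.~Kann. Maximum bounded 3-dimensional matching is MAX SNP-complete. \emph{Information Processing Letters} 37:27--35, 1991.

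\bibitem{KMS17}
S.~Khot, D.~Minzer and M.~Safra. On independent sets, 2-to-2 games, and Grassmann graphs. In \emph{Proc.\ STOC}, 2017.

\bibitem{KMS23}
S.~Khot, D.~Minzer and M.~Safra. Pseudorandom sets in Grassmann graph have near-perfect expansion. \emph{Annals of Mathematics} 198:1--92, 2023.

\bibitem{LM}
E.~Lee and P.~Manurangsi. Hardness of approximating bounded-degree Max 2-CSP and independent set on $k$-claw-free graphs. In \emph{Proc.\ ITCS}, 2024.

\bibitem{Petrank}
E.~Petrank. The hardness of approximation: gap location. \emph{Computational Complexity} 4:133--157, 1994.

\bibitem{survey}
F.~C.~R. Spieksma. Multi index assignment problems: complexity, approximation, applications. In \emph{Nonlinear Assignment Problems}, Kluwer, 2000.

\bibitem{SW}
F.~C.~R. Spieksma and G.~J. Woeginger. Geometric three-dimensional assignment problems. \emph{European Journal of Operational Research} 91:611--618, 1996.

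\bibitem{WYY}
C.~Wang, D.~Yu and W.~Yu. A $(3/2+\varepsilon)$-approximation for weighted 3-set packing. arXiv:2611.28541, 2026.

\end{thebibliography}

\end{document}
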